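# Diversity-Multiplexing Tradeoff for Arbitrarily Correlated Multiple-Antenna Channels

Claude

*Autonomous unpublished manuscript*

*Abstract*— The quasi-static Rayleigh multiple-antenna (MIMO) channel is studied when the covariance matrix of the channel gains is arbitrary, and in particular when it is singular and has no Kronecker structure. The diversity-multiplexing tradeoff (DMT) is determined for every covariance, in terms of the codimension of a set of rank-deficient block Toeplitz matrices. It is shown that the DMT is always convex and piecewise linear. Unlike the DMT of independent fading, it can have corners at non-integer multiplexing gains. The best and the worst DMT among all covariances of a given rank are found in closed form, and almost every covariance is shown to attain the best one. Hence a typical covariance with $\delta$ zero eigenvalues causes no loss at multiplexing gains above approximately $\sqrt{\delta}$. Closed forms are also obtained for symmetric and Toeplitz channel matrices.

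**Keywords: Correlated fading, diversity-multiplexing tradeoff, MIMO, outage probability.**

## I. Introduction

The gains of a multiple-antenna channel are produced by a common scattering environment, and they are seldom independent. When the environment couples only some transmit directions to some receive directions [1], or when the link is constrained by reciprocity or by array geometry, the gains satisfy linear relations. Their covariance matrix is then singular, and in general it does not factor into a transmit part and a receive part.

The standard high SNR description of a slow fading link is the diversity-multiplexing tradeoff (DMT), which was found for independent Rayleigh fading in [2]. The codes of [3] and [4] attain the outage exponent of any fading distribution. Therefore, finding the DMT of a correlated channel amounts to calculating this exponent.

The exponent is known for several classes of channels. A nonsingular covariance does not change the DMT [5]. Particular rank-deficient and spatially correlated models are analyzed in [6], and double scattering is analyzed in [7]. Selective fading without spatial correlation is considered in [8] and [9]. The effect of correlation at finite SNR is studied in [10] and [11]. To our knowledge, the DMT for a general singular covariance has remained open. The eigenvalue density on which [2] relies is not available in this case.

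A separate line of work relates volume asymptotics to resolution of singularities [12], [13], and resolution of singularities to spaces of power series [14], [15]. These spaces are studied for the variety of all matrices of bounded rank in [16], and for determinantal hypersurfaces in [17]. We use the main theorems of [12] and [15] in place of an eigenvalue density.

In this paper we find the DMT for every covariance. In [2] the diversity at an integer multiplexing gain $l$ is interpreted as the codimension of the channels of rank at most $l$. We show that this rule fails under correlation, and that it becomes exact when the channel is replaced by a block Toeplitz extension. We also prove that the DMT is convex for every covariance. We then find the largest and the smallest DMT that a covariance of a given rank can have, and show that the largest one is typical.

Section II describes the model. Section III gives the DMT for an arbitrary covariance, and Section IV gives the closed forms. Section V concludes the paper.

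## II. System Model and Preliminaries

The source has $m$ antennas and the destination has $n$ antennas. Each channel use is described by

$$\mathbf Y=\mathbf H\mathbf X+\mathbf Z, \qquad (1)$$

where $\mathbf Z$ has independent and identically distributed (i.i.d.) $\mathcal{CN}(0,1)$ entries, and each codeword has average power at most $m\,\mathrm{SNR}$. The $n\times m$ matrix $\mathbf H$ is constant over a codeword and is known only to the destination. We assume $\mathrm{vec}(\mathbf H)\sim\mathcal{CN}(0,\Sigma)$, where $\Sigma\neq0$ is arbitrary and does not depend on SNR.

Let $\rho$ be the rank of $\Sigma$, and let $\mathcal L$ be its range, viewed as a space of $n\times m$ matrices. Then $\mathbf H=\sum_{i=1}^{\rho}x_iA_i$, where the $A_i$ form a basis of $\mathcal L$ and the $x_i$ are i.i.d. $\mathcal{CN}(0,1)$. We write

$$q=\min\{m,n\},\qquad M=\max\{m,n\},\qquad \delta=mn-\rho,$$

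and denote by $\kappa$ the largest rank of a matrix in $\mathcal L$.

With $I(\mathbf H)=\log\det(\mathbf I+\mathrm{SNR}\,\mathbf H\mathbf H^\dagger)$, the outage exponent at multiplexing gain $r>0$ is

$$d(r)=-\lim_{\mathrm{SNR}\to\infty}\frac{\log P\big(I(\mathbf H)<r\log\mathrm{SNR}\big)}{\log \mathrm{SNR}}. \qquad (2)$$

We set $d(0)=\rho$, and use $\doteq$ for equality of SNR exponents. We will show that the limit exists and is continuous in $r$.

This makes $d(r)$ the optimal DMT for every block length of at least $m$. Indeed, for every $\epsilon>0$ the Fano argument of [2] bounds the diversity of any code by $d(r-\epsilon)$, and the approximately universal codes of [3], [4] attain at least $d(r+\epsilon)$. Neither statement depends on the fading distribution.

For $\Sigma=\mathbf I$, the DMT is the piecewise linear function $d_{m,n}(r)$ through the points $(l,(m-l)(n-l))$, $l=0,\dots,q$, and it is zero for $r\ge q$ [2].

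All dimensions below are complex, and closed means Zariski closed. We use two standard facts [18].

*Fact 1:* Let $B$ be a variety, and let $W\subset B\times\mathbb C^k$ be closed. Suppose that every fiber $W_b$ is a cone containing the origin. Then $\{b:\dim W_b\ge e\}$ is closed for every $e$. This is the upper semicontinuity of fiber dimension, applied at the origin.

*Fact 2:* The $n\times m$ matrices of rank at most $l\le q$ form an irreducible cone of codimension $(m-l)(n-l)$. Its intersection with a linear subspace has at most this codimension in the subspace.

Finally, we define the block Toeplitz extension. For $(H_0,\dots,H_{N-1})\in\mathcal L^N$ let

$$T_N=\begin{bmatrix}H_0&&&\\ H_1&H_0&&\\ \vdots&\ddots&\ddots&\\ H_{N-1}&\cdots&H_1&H_0\end{bmatrix}.$$

For integers $s\ge0$ let

$$Z(N,s)=\{(H_0,\dots,H_{N-1})\in\mathcal L^N:\operatorname{rank}T_N\le s\},\qquad D(N,s)=N\rho-\dim Z(N,s). \qquad (3)$$

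The matrix $T_N$ represents multiplication by $H(t)=\sum_iH_it^i$ modulo $t^N$. Let $H(t)$ be any power series with coefficients in $\mathcal L$, and let $e_1\le\dots\le e_\kappa\le\infty$ be the exponents in its Smith normal form. The smallest order of vanishing of an $l\times l$ minor is $\omega_l=e_1+\dots+e_l$, and $\operatorname{rank}T_N=\sum_i(N-e_i)^+$. Therefore

$$\operatorname{rank}T_N\le s\iff \omega_l\ge lN-s\quad\text{for } l=1,\dots,\kappa. \qquad (4)$$

## III. The DMT for an Arbitrary Covariance

We begin with the lemma that is responsible for convexity. Its proof lets two points of the line collide, a device familiar from fusion products [19].

*Lemma 1:* $D(N_1+N_2,s_1+s_2)\le D(N_1,s_1)+D(N_2,s_2)$.

*Proof:* Let $N=N_1+N_2$ and $s=s_1+s_2$. For $\epsilon\in\mathbb C$ consider the ring

$$R_\epsilon=\mathbb C[t]\big/\big(t^{N_1}(t-\epsilon)^{N_2}\big),$$

with basis $1,t,\dots,t^{N-1}$. Let $W_\epsilon\subset\mathcal L^N$ be the set of polynomials $H(t)$ for which the multiplication map $R_\epsilon^m\to R_\epsilon^n$ has rank at most $s$ over $\mathbb C$. The matrix of this map is polynomial in $\epsilon$ and linear in $H(t)$, so Fact 1 applies.

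For $\epsilon\ne0$, the Chinese remainder theorem identifies $H(t)$ with its first $N_1$ Taylor coefficients at $0$ and its first $N_2$ Taylor coefficients at $\epsilon$. The multiplication map becomes the direct sum of the two Toeplitz matrices. Hence $W_\epsilon$ contains a copy of $Z(N_1,s_1)\times Z(N_2,s_2)$.

By Fact 1, the dimension of $W_0=Z(N,s)$ is at least that of this product. ∎

*Theorem 1:* For the channel (1) with any covariance $\Sigma$, the limit (2) exists and depends only on $\mathcal L$. The function $d(r)$ is continuous, convex and piecewise linear on $[0,\infty)$. It has finitely many corners, all with rational coordinates, and it vanishes exactly for $r\ge\kappa$. For every rational $r\ge0$,

$$d(r)=\min_{N\ge1:\ rN\in\mathbb Z}\ \frac{D(N,rN)}{N}. \qquad (5)$$

Moreover, there is an $N$ such that $d(r)$ on $[0,\kappa]$ is the lower convex envelope of the points $(s/N,\,D(N,s)/N)$, $s=0,\dots,\kappa N$.

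*Proof:* In Appendix I we construct a function $\lambda:[0,\infty)\to[0,\infty]$ with two properties.

1. On each interval $[i,i+1)$ with $i$ an integer, $\lambda$ is either identically infinite, or continuous and piecewise linear with finitely many rational pieces. It vanishes exactly for $r\ge\kappa$.
2. For non-integer $r>0$, the limit (2) exists and equals $\lambda(r)$.

In Appendix II we show that, for rational $r$, the minimum in (5) is attained and equals $\lambda(r)$. In particular $\lambda\le\rho$. Also $\lambda(0)=\rho$, because $Z(N,0)=\{0\}$.

By Lemma 1, if $N$ attains the minimum in (5), then so do its multiples. Let $r_1,r_2\ge0$ and $\theta\in(0,1)$ be rational. We can then choose minimizers $N_1$ and $N_2$ for $r_1$ and $r_2$ with $N_1/(N_1+N_2)=\theta$. Lemma 1 gives

$$\lambda(\theta r_1+(1-\theta)r_2)\le\theta\lambda(r_1)+(1-\theta)\lambda(r_2).$$

Thus $\lambda$ is convex on the rationals, which rules out a jump at a positive integer. By the first property, $\lambda$ is continuous and convex on $[0,\infty)$. Since the outage probability is monotone in $r$, the second property extends to integer $r$. Hence $d=\lambda$.

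For the last statement, take $N$ to be a common multiple of minimizers at $r=0$ and at the corners. The listed points lie on or above the graph of $d$, and they include its endpoints and all its corners. ∎

The term $N=1$ in (5) is the codimension of the channels of rank at most $r$. It suffices for i.i.d. fading, but not in general. Consider

$$\mathbf H=\begin{bmatrix}x&y&0\\0&x&0\\0&0&x\end{bmatrix}.$$

With $|x|^2=\mathrm{SNR}^{-a}$ and $|y|^2=\mathrm{SNR}^{-b}$, the minors show that outage corresponds to

$$\min\{a,b\}\ge1-r,\qquad a+\min\{a,b\}\ge2-r,\qquad 3a\ge3-r.$$

Minimizing $a+b$ over $a,b\ge0$ gives $d(r)=\max\{2-r,\,1-r/3\}$ on $[0,3]$. The corner is at $(3/2,1/2)$, whereas the envelope for $N=1$ has the value $3/4$ at $r=3/2$.

The zero mean assumption is needed for convexity. Let $x,y,z$ be i.i.d. $\mathcal{CN}(0,1)$, and let $\mathbf H$ be block diagonal with one block $x$ and two copies of the row $(x-1,y,z)$. The two kinds of blocks cannot be small together. The exponent is $3-r$ for $2<r<3$ and $3(3-r)/2$ for $1<r<2$, so it jumps at $r=2$.

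## IV. Closed Forms

In this section we first find the best and the worst DMT among covariances of rank $\rho$. We then treat two structured channels and the wire-tap channel.

### A. The Best Covariance

Let $d^+(r)$ be the lower convex envelope of the point $(0,\rho)$ and the graph of $d_{m,n}(r)$. The segment of $d_{m,n}$ over $[l,l+1]$, extended to $r=0$, has height $mn-l(l+1)$. Accordingly, let

$$l^*=\min\big\{q,\ \min\{l\in\mathbb Z_{\ge0}:\ l(l+1)\ge\delta\}\big\}.$$

Then $d^+$ is linear from $(0,\rho)$ to $(l^*,(m-l^*)(n-l^*))$, and it equals $d_{m,n}$ for $r\ge l^*$.

We call $\mathcal L$ *transversal* if there is no pair of nonzero matrices $H\in\mathcal L$ and $A\in\mathbb C^{m\times n}$ such that

$$AH=0,\qquad HA=0,\qquad \operatorname{Tr}(AH')=0\ \text{ for all }H'\in\mathcal L. \qquad (6)$$

*Theorem 2:* Every covariance of rank $\rho$ satisfies $d(r)\le d^+(r)$ for all $r$. If $\mathcal L$ is transversal, then $d(r)=d^+(r)$ for all $r$. Almost every subspace of dimension $\rho$ is transversal.

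*Proof:* We first prove the upper bound. By (5) and Fact 2,

$$d(l)\le D(1,l)\le(m-l)(n-l),\qquad l=1,\dots,q.$$

Since $d(0)=\rho$ and $d$ is convex, $d\le d^+$.

Now let $\mathcal L$ be transversal, and consider the map $(G_1,H,G_2)\mapsto G_1HG_2$ on $GL_n\times(\mathcal L\setminus\{0\})\times GL_m$. At $(\mathbf I,H,\mathbf I)$, the image of its differential consists of the matrices $B_1H+H'+HB_2$ with $H'\in\mathcal L$. A matrix $A$ annihilates this image under the trace pairing exactly when it satisfies (6). Hence the differential is onto there. By equivariance, it is onto everywhere.

Consider the same product modulo $t^K$, for polynomials with $G_1(0)$ and $G_2(0)$ invertible and $H(0)\neq0$. Its differential is block triangular with surjective diagonal blocks, so this map is also a submersion.

Let $Z^\circ(K,s)$ be the part of $Z(K,s)$ with $H_0\ne0$. Let $Z_{\rm iid}(K,s)$ be the set (3) for the space of all matrices. Invertible factors do not change the rank of $T_K$. Therefore the preimage of $Z_{\rm iid}(K,s)$ consists of all triples with $H(t)\in Z^\circ(K,s)$. Taking a preimage under a submersion does not decrease codimension. Applying (5) to i.i.d. fading, we obtain

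$$\operatorname{codim}Z^\circ(K,s)\ge\operatorname{codim}Z_{\rm iid}(K,s)\ge K\,d_{m,n}(s/K).$$

Every nonzero element of $Z(N,s)$ lies in $t^{N-K}Z^\circ(K,s)$ for some $1\le K\le N$. The codimension of this set in $\mathcal L^N$ is at least

$$(N-K)\rho+K\,d_{m,n}(s/K)\ \ge\ (N-K)\,d^+(0)+K\,d^+(s/K)\ \ge\ N\,d^+(s/N).$$

The origin, which has codimension $N\rho$, satisfies the same bound. Thus $d\ge d^+$, by (5) and continuity.

The last claim is a transversality statement of the kind in [20], and we check it by counting dimensions. It is trivial for $\delta=0$. For $H$ of rank $l<q$, the solutions of $AH=0$, $HA=0$ form a space of dimension $(m-l)(n-l)$. For $H$ of rank $q$ there are no nonzero solutions. By Fact 2, the pairs $(H,A)$, each matrix taken up to scale, form a set of dimension at most $mn-2$.

For each pair, the subspaces that contain $H$ and are annihilated by $A$ form a Grassmannian of dimension $(\rho-1)(\delta-1)$. The subspaces that are not transversal therefore form a set of dimension at most

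$$mn-2+(\rho-1)(\delta-1)=\rho\delta-1.$$

The Grassmannian of all $\rho$-dimensional subspaces has dimension $\rho\delta$. ∎

Each zero eigenvalue of $\Sigma$ costs one unit of maximum diversity. Theorem 2 shows that, for a typical covariance, the loss disappears once $r$ reaches $l^*\le\lceil\sqrt\delta\,\rceil$.

### B. The Worst Covariance

To bound the DMT from below, we replace minors by their leading monomials, as is done for determinantal ideals in [21].

*Lemma 2:* Suppose that each entry of $\mathbf H$ is either zero or one of the variables $x_1,\dots,x_\rho$. Assign integer weights $w_i$ to the variables. Let $\mathcal F$ be a family of index sets that is closed under taking subsets. Suppose that, for each nonempty $S\in\mathcal F$, the product $\prod_{i\in S}x_i$ is the unique monomial of least weight in some minor $f_S$. Then

$$d(r)\ge\rho-\max\Big\{\sum_{i=1}^\rho u_i:\ u\in[0,1]^\rho,\ \ \sum_{i\in S}u_i\le r\ \text{ for all }S\in\mathcal F\Big\}. \qquad (7)$$

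*Proof:* Define

$$f_{S,\tau}(x)=\tau^{-\sum_{i\in S}w_i}f_S(\tau^{w_1}x_1,\dots,\tau^{w_\rho}x_\rho).$$

This is a polynomial in $\tau$, and $f_{S,0}$ is a nonzero multiple of $\prod_{i\in S}x_i$. Let $W_\tau$ be the cone of polynomial vectors $x(t)$ of degree less than $N$ for which every $f_{S,\tau}(x(t))$ vanishes to order at least $|S|N-s$. For $\tau\neq0$, (4) shows that $W_\tau$ contains a rescaled copy of $Z(N,s)$. By Fact 1, $\dim Z(N,s)\le\dim W_0$.

For $x(t)\in W_0$, let $u_i=(1-\operatorname{ord}x_i(t)/N)^+$. Given $S\in\mathcal F$, apply the defining condition of $W_0$ to the subset of $S$ on which $x_i(t)\ne0$. This gives $\sum_{i\in S}u_i\le s/N$. There are finitely many possible $u$, and the vectors $x(t)$ with a given $u$ form a set of dimension $N\sum_iu_i$. Now (7) follows from (5) and continuity. ∎

Write $\rho=pM+v$ with integers $p\ge0$ and $0\le v<M$. Let $d^-(r)$ be the piecewise linear function through the points

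$$\big(l,\ (p-l)(M-l)+\min\{v,M-l\}\big),\qquad l=0,\dots,p, \qquad (8)$$

and $(p+1,0)$, extended by zero.

*Theorem 3:* Every covariance of rank $\rho$ satisfies $d(r)\ge d^-(r)$ for all $r$. Equality holds for all $r$ for the following channel with $\rho$ independent gains: $p$ antennas of the smaller array are linked to all $M$ antennas of the other array, one further antenna is linked to $v$ of them if $v>0$, and all other gains are zero.

*Proof:* Transposition does not change $d$, so we assume that the matrices have $q$ rows and $M$ columns.

We first reduce to a staircase pattern. The numbers $D(N,s)$ are constant on the orbit of $\mathcal L$ under $GL_q\times GL_M$. By Fact 1 and (5), every subspace $\mathcal L'$ in the closure of this orbit has a DMT no larger than that of $\mathcal L$.

By Borel's theorem [22], a connected solvable group acting on a nonempty projective variety has a fixed point. We can therefore choose $\mathcal L'$ to be invariant under scaling rows and columns, under adding a row to an earlier row, and under adding a column to an earlier column. The scalings act on the matrix units through distinct characters. Hence $\mathcal L'$ is spanned by the matrix units of $\rho$ cells. This set of cells is closed under moving up and moving left.

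Let $c_h$ be the number of these cells $(i,j)$ on the antidiagonal $i+j-1=h$. Give the cell $(i,j)$ the weight $ij$. By the rearrangement inequality, any cells on one antidiagonal form the unique monomial of least weight in the minor that they span. Lemma 2 yields

$$d(r)\ge\sum_h(c_h-r)^+. \qquad (9)$$

The same sum appears in constructions of rank-metric codes on such patterns [23]. It is linear between consecutive integers, equals $\rho$ at $r=0$, and is nonnegative. Thus it suffices to compare it with (8) at $l=1,\dots,p$.

The counts satisfy $c_h\le h$ and two further inequalities.

(a) *For $h\ge2$, $c_{h-1}\ge\min\{c_h,h-1\}$.* This is clear if $c_h=h$. Otherwise, some row $i_0\le h$ has no cell on antidiagonal $h$. Move the cells above this row to the left, and the cells below it up. We obtain $c_h$ distinct cells on antidiagonal $h-1$.

(b) *If $h>M$ and $c_h>0$, then $c_{h-1}\ge c_h+1$.* Here no cell of antidiagonal $h$ lies in the first row or column. Take the left neighbors of all its cells, together with the upper neighbor of its highest cell.

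We also use the following identity. The antidiagonals of an $a\times b$ rectangle have lengths $\min\{h,a,b,(a+b-h)^+\}$, and their total excess over $l\le\min\{a,b\}$ is $(a-l)(b-l)$.

Fix $1\le l\le p$, and let $h_0=M+p+1-l>M$. There are two cases.

In the first case, $c_{h_0}\le l-1$. Then (b) gives $\min\{c_h,l\}\le\min\{h,l,(M+p-h)^+\}$ for all $h$. The right side sums to $l(M+p-l)$. Hence

$$\sum_h(c_h-l)^+\ge\rho-l(M+p-l)=(p-l)(M-l)+v.$$

In the second case, $c_{h_0}\ge l$. Then (b) gives $c_h\ge M+p+1-h$ for $M\le h\le h_0$. In particular $p+1\le c_M\le M$, and (a) gives $c_h\ge\min\{h,p+1\}$ for $h\le M$. Comparing with a $(p+1)\times M$ rectangle, whose antidiagonals beyond $h_0$ are shorter than $l$, we find

$$\sum_h(c_h-l)^+\ge(p+1-l)(M-l)=(p-l)(M-l)+(M-l).$$

In both cases the sum is at least the value in (8). This proves $d\ge d^-$.

It remains to bound the DMT of the stated channel from above. For $l\le p$, set the partial row to zero and require the $p$ full rows to have rank at most $l$. This gives $D(1,l)\le(p-l)(M-l)+v$. If $v>0$, Fact 2 for $(p+1)\times M$ matrices also gives $D(1,l)\le(p+1-l)(M-l)$. Finally, $D(1,p+1)=0$. By (5) and convexity, $d\le d^-$. ∎

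The table compares the three curves for $m=n=4$ and $\rho=10$. Here $l^*=2$. Six typical linear relations among the gains cause no loss for $r\ge2$, whereas the worst six remove a degree of freedom.

| $r$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| i.i.d. fading, $d_{4,4}(r)$ | 16 | 9 | 4 | 1 | 0 |
| best and typical, $d^+(r)$ | 10 | 7 | 4 | 1 | 0 |
| worst, $d^-(r)$ | 10 | 5 | 2 | 0 | 0 |

### C. Symmetric and Toeplitz Channels

A reciprocal channel from an array back to itself has a symmetric matrix. A shift-invariant channel between uniform linear arrays has a Toeplitz matrix. The same tools give the DMT of both.

*Corollary 1:* If $\mathcal L$ is the space of complex symmetric $n\times n$ matrices, then $d(r)=\sum_{j=1}^n(j-r)^+$. If $\mathcal L$ is the space of $n\times m$ Toeplitz matrices, then

$$d(r)=\begin{cases}(q-r)^++(q-1-r)^+&\text{if } m=n,\\ (m+n-1)(1-r/q)^+&\text{if } m\ne n.\end{cases}$$

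*Proof:* In the symmetric case, give the variable in cell $(i,j)$ the weight $(i-j)^2$. The diagonal of every minor is then its unique term of least weight. Lemma 2, applied to the subsets of the main diagonal and of each superdiagonal, gives the lower bound. The symmetric matrices of rank at most $l$ have codimension $(n-l)(n-l+1)/2$, so (5) and convexity give the upper bound.

In the Toeplitz case, reverse the columns, so that cell $(i,j)$ holds $x_{i+j-1}$ and $\rho=m+n-1$. Give $x_a$ the weight $-a^2$. Again the diagonal of every minor has least weight.

Any indices $a_1<\dots<a_l$ with $l\le q$ and gaps of at least 2 occur on the diagonal of a minor. To see this, note that $a_k'=a_k-2k+1$ is nondecreasing and lies in $[0,m+n-2l]$. Take the rows $k+\min\{a'_k,n-l\}$ and the columns $k+(a_k'-n+l)^+$, for $k=1,\dots,l$.

If $m=n$, apply Lemma 2 with the $q$ odd indices and the $q-1$ even indices. If $m\neq n$, then $\rho\ge2q$, and we use the $\rho$ cyclic shifts of $\{2,4,\dots,2q\}$. Each index lies in $q$ of these sets, so $\sum_iu_i\le\rho r/q$ in (7). This proves both lower bounds.

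The upper bounds follow by convexity from $d(0)=\rho$, $d(q)=0$ and, when $m=n$, $d(q-1)\le1$. ∎

### D. The Wire-tap Channel

For i.i.d. fading, isotropic Gaussian codebooks and no channel knowledge at the source, [24] shows that an eavesdropper with $k<q$ antennas shifts the DMT by $k$. Its argument carries over once $d(r)$ is known to be continuous.

*Corollary 2:* Let the eavesdropper's matrix $\mathbf H_E$ be zero mean complex Gaussian, independent of $\mathbf H$, and of rank $k$ almost surely. For $r_s>0$, the secrecy rate outage probability satisfies

$$P\big(I(\mathbf H)-I(\mathbf H_E)<r_s\log\mathrm{SNR}\big)\doteq\mathrm{SNR}^{-d(r_s+k)}.$$

*Proof:* As in [24], we condition on the eavesdropper's channel. The event $I(\mathbf H_E)\ge(k-\epsilon)\log\mathrm{SNR}$ has probability tending to one. The event $I(\mathbf H_E)>(k+\epsilon)\log\mathrm{SNR}$ has probability decaying faster than any power of SNR. Hence the exponent lies between $d(r_s+k+\epsilon)$ and $d(r_s+k-\epsilon)$. Letting $\epsilon\to0$ completes the proof. ∎

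If $\mathcal L$ is transversal, $k<q$ and $\delta\le k(k+1)$, then this exponent is $d_{m-k,n-k}(r_s)$, exactly as for i.i.d. fading.

## V. Conclusion

We determined the DMT of the Rayleigh MIMO channel for an arbitrary covariance matrix. It depends only on the range of the covariance, and it equals the smallest normalized codimension of a rank condition on block Toeplitz matrices. It is always convex and piecewise linear, although its corners need not be at integers. For each rank of the covariance we found the best and the worst curve in closed form, and we showed that almost every covariance attains the best one.

Our proof gives no explicit bound on the extension length $N$ in Theorem 1. Finding such a bound, and determining the complexity of evaluating the DMT for a given covariance, are open problems.

## Appendix I
## The Outage Exponent

*Resolution:* Let $\mathcal I_l$ be the ideal of polynomials on $\mathcal L$ generated by the $l\times l$ minors. We apply Hironaka's theorem [12] to the product $\mathcal I_1\cdots\mathcal I_\kappa$, whose zero set $V$ consists of the matrices of rank less than $\kappa$. It provides a smooth variety $Y$ and a proper map $\pi:Y\to\mathcal L$ with the following properties.

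- The map $\pi$ is an isomorphism over the complement of $V$.
- The set $\pi^{-1}(V)$ is a union of finitely many smooth hypersurfaces $E_j$ with normal crossings.
- There are integers $a_{jl}\ge0$ and $b_j\ge1$, with $a_{j\kappa}\ge1$, that describe $\pi$ locally. At a point of $Y$, let $S$ index the hypersurfaces through it, and take local coordinates in which $E_j=\{y_j=0\}$ for $j\in S$. Then the pullback of $\mathcal I_l$ is generated by $\prod_{j\in S}y_j^{a_{jl}}$, and the Jacobian determinant of $\pi$ is a nonvanishing function times $\prod_{j\in S}y_j^{b_j-1}$.

Call a set $S$ *admissible* if $\bigcap_{j\in S}E_j\ne\emptyset$. The empty set is admissible. Define

$$\lambda_S(r)=\min\Big\{\sum_{j\in S}b_j\alpha_j:\ \alpha\ge0,\ \ \sum_{j\in S}a_{jl}\alpha_j\ge l-r,\ \ l=1,\dots,\kappa\Big\}, \qquad (10)$$

with the value $\infty$ if the program is infeasible. Let $\lambda(r)$ be the minimum of $\lambda_S(r)$ over admissible $S$.

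The program (10) is feasible exactly when, for every $l>r$, some $j\in S$ has $a_{jl}>0$. This condition depends only on $\lfloor r\rfloor$. Where the program is feasible, its value is continuous and piecewise linear in $r$, with finitely many rational pieces. Also, $\alpha=0$ is feasible exactly when $r\ge\kappa$. This proves the first property used in Theorem 1.

*Local calculation:* Let $\Delta_l$ be the sum of the squared magnitudes of the $l\times l$ minors, with $\Delta_0=1$. By the Cauchy-Binet formula, the outage set is

$$\mathcal O=\Big\{x\in\mathbb C^\rho:\ \sum_{l=0}^\kappa\mathrm{SNR}^l\Delta_l(x)<\mathrm{SNR}^r\Big\}.$$

Fix a non-integer $r>0$. Around a point of $Y$ take a small coordinate polydisc $U$, rescaled to have unit radii. On $U$, up to factors bounded above and below, $\Delta_l\circ\pi$ equals $\prod_{j\in S}|y_j|^{2a_{jl}}$ and the real Jacobian equals $\prod_{j\in S}|y_j|^{2b_j-2}$.

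Substitute $|y_j|^2=\mathrm{SNR}^{-\alpha_j}$ and integrate over the phases and the remaining coordinates. Up to constants and powers of $\log\mathrm{SNR}$, the volume element becomes $\mathrm{SNR}^{-\sum_jb_j\alpha_j}d\alpha$.

For every $\epsilon>0$ and all large SNR, outage implies the constraints of (10) at $r+\epsilon$, and it is implied by the constraints at $r-\epsilon$. The feasible sets are closed under increasing the coordinates of $\alpha$. By Laplace's principle, the integrals over them have the exponents $\lambda_S(r\pm\epsilon)$. As $r$ is not an integer, we may let $\epsilon\to0$ to obtain

$$\operatorname{vol}(\mathcal O\cap\pi(U))\doteq\mathrm{SNR}^{-\lambda_S(r)}. \qquad (11)$$

If $\lambda_S(r)=\infty$, this set is empty for large SNR.

*Outage lower bound:* Take an admissible set that attains $\lambda(r)$, and center $U$ at a point of the corresponding intersection. Any additional hypersurfaces through this point can only decrease (10). The Gaussian density is bounded below on $\pi(U)$. By (11), the outage exponent is at most $\lambda(r)$.

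*Outage upper bound:* Let $B_u$ be the closed ball $\|x\|^2\le u$. Scaling a channel down keeps it in outage. Hence $\operatorname{vol}(\mathcal O\cap B_u)\le\max\{1,u^\rho\}\operatorname{vol}(\mathcal O\cap B_1)$. For constants $c$ and $c'$ it follows that

$$P(\mathcal O)=c\int_0^\infty e^{-u}\operatorname{vol}(\mathcal O\cap B_u)\,du\le c'\operatorname{vol}(\mathcal O\cap B_1).$$

Since $\pi$ is proper, finitely many polydiscs cover $\pi^{-1}(B_1)$. By (11), the outage exponent is at least $\lambda(r)$. This proves the second property.

## Appendix II
## The Codimension Formula

An *arc* is a power series with coefficients in $\mathcal L$. A *cylinder* is a set of arcs defined by a constructible condition on finitely many coefficients, and its codimension is that of the condition. An arc with $\omega_\kappa<\infty$ lifts uniquely to $Y$. For a vector $\nu$ of nonnegative integers, let $C_\nu$ be the set of such arcs whose lift has order of contact $\nu_j$ with each $E_j$.

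By [15, Theorem A], if the support of $\nu$ is admissible, then $C_\nu$ is a cylinder of codimension $\sum_jb_j\nu_j$. Otherwise it is empty. On $C_\nu$ we have $\omega_l=\sum_ja_{jl}\nu_j$. We claim that

$$D(N,s)=\min\Big\{\sum_jb_j\nu_j:\ \operatorname{supp}\nu\text{ admissible},\ \ \sum_ja_{jl}\nu_j\ge lN-s,\ \ l=1,\dots,\kappa\Big\}. \qquad (12)$$

*Upper bound:* If $\nu$ is feasible in (12), then by (4) the set $C_\nu$ lies in the cylinder over $Z(N,s)$. Hence $D(N,s)\le\sum_jb_j\nu_j$.

*Lower bound:* Let $C$ be the cylinder over an irreducible component of $Z(N,s)$ of largest dimension. Take a polynomial $H(t)$ in this component and a matrix $A\in\mathcal L$ of rank $\kappa$. The arc $H(t)+t^NA$ belongs to $C$. One of its $\kappa\times\kappa$ minors has a nonzero coefficient of $t^{\kappa N}$, so it satisfies $\omega_\kappa\le\kappa N$.

The arcs in $C$ with $\omega_\kappa\le\kappa N$ therefore form a nonempty open subcylinder. Since $C$ is irreducible, this subcylinder has codimension $D(N,s)$. As $a_{j\kappa}\ge1$ for all $j$, it is covered by finitely many sets $C_\nu$. By (4), each $C_\nu$ that meets it has a feasible $\nu$. One of these sets must have codimension at most $D(N,s)$, which proves (12).

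Setting $\alpha=\nu/N$ in (12) shows that $D(N,s)/N\ge\lambda(s/N)$. Conversely, for rational $r$ the program (10) that attains $\lambda(r)$ has a rational optimal solution $\alpha$. Choose $N$ so that $N\alpha$ and $rN$ are integral. Subsets of admissible sets are admissible, so $\nu=N\alpha$ is feasible in (12) with $s=rN$. Thus $D(N,rN)/N=\lambda(r)$, and the minimum in (5) is attained and equals $\lambda(r)$.
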